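# Sharp Rates for Cross-Validation on Extreme Regions

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine, up to universal constants, the worst-case error of cross-validation (CV) as an estimate of the risk of an empirical risk minimizer trained on an extreme region of the covariate space. The rate is sharp jointly in the number $k$ of extreme observations, the VC dimension $v$, the number $K$ of folds and the confidence level. It covers K-fold, leave-p-out and every other balanced scheme that trains on at least half of the data. Between the known polynomial and exponential regimes we find a third one, of Poisson type. As consequences, we prove a tightness conjecture of Aghbalou, Bertail, Portier and Sabourin, and we show that the worst-case mean squared error is of order $(v+\sqrt{v\min(K,k)})/k$ when $v\le k$. The results are also new for ordinary cross-validation.

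**Keywords:** extreme value analysis, cross-validation, empirical risk minimization, lower bounds.

## 1 Introduction

In many learning problems from extreme value analysis, a predictor is fitted on the $k=n\alpha$ observations whose covariates are largest in norm. Its risk is then measured conditionally on a tail event of probability $\alpha$. Aghbalou, Bertail, Portier and Sabourin (2022), hereafter ABPS, gave the first guarantees for CV estimates of this risk, for empirical risk minimization (ERM) over a VC class. They proved an exponential bound suited to K-fold CV and a polynomial bound suited to leave-p-out CV. They conjectured that the polynomial dependence on the confidence level cannot be removed.

**Purpose of this work.** We find the exact order of the error. Let $v$ bound the VC dimension, let the validation sets have size $n/K$, and put $x=\log(1/\delta)$. We show that the worst-case $(1-\delta)$-quantile of the CV error is of order $\min\{1,\sqrt{r(\delta)/k}\}$, where

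$$
r(\delta)=v+x+\min\Big\{\frac{v}{\delta^2},\ \psi(Kx),\ Kv\Big\},\qquad \psi(y)=\frac{y}{\log(e+y/v)}. \tag{1.1}
$$

**Related works.** Theorems 3.1 and 4.1 of ABPS give the terms $Kv$ and $v/\delta^2$ in (1.1), respectively.

For $\alpha=1$, the polynomial bound goes back to Kearns and Ron (1999), who also showed that leave-one-out CV can have polynomial tails. Cornec (2010) obtained, for $\alpha=1$ and symmetric rules, a bound corresponding to $v\log n+x+\min\{v\log n/\delta^2,\,Kx\}$ in place of $r(\delta)$.

Nachum, Urbanke and Weinberger (2025, 2026) showed that the mean squared error of the majority rule is of order $\sqrt K/n$. They deduced a lower bound of this order for ERM over any nontrivial class. We know of no matching upper bound for general classes, and of no lower bound that is sharp jointly in $v$, $K$ and $\delta$.

**Contributions.**

(i) We prove the upper bound (1.1). The term $\psi(Kx)$ is new, and it improves on the minimum of all the bounds above.

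(ii) We prove a matching lower bound for every balanced scheme and every $\alpha$. It settles the conjecture in Remark 4.1 of ABPS.

(iii) We identify the worst-case mean squared error, which is already attained with the Hamming loss.

(iv) We obtain a guarantee when the threshold is recomputed on each subsample, a case that ABPS left open.

**Outline.** Section 2 sets up the framework. Sections 3 and 4 contain the upper and lower bounds, and Section 5 treats fold-dependent thresholds. Section 6 lists what remains open. Generic tools are in Appendix A and the detailed proofs in Appendices B and C.

## 2 Extreme risk and cross-validation: framework

### 2.1 Conditional risk in an extreme region

Let $Z_i=(X_i,Y_i)$, $i\in S_n=\{1,\dots,n\}$, be i.i.d. copies of $Z=(X,Y)$. We assume that $\|X\|$ has a continuous distribution, with $(1-\alpha)$-quantile $t_\alpha$. For a class $\mathcal G$ of predictors and a cost $\ell$, the risk is

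$$\mathcal R_\alpha(g)=\mathbb E[\ell(g,Z)\mid \|X\|\ge t_\alpha].$$

Let $k=n\alpha\ge2$, and let $\hat t$ be the $\lfloor k\rfloor$-th largest observed norm. The set $I=\{i:\|X_i\|>\hat t\}$ has $N=\lfloor k\rfloor-1$ elements. Following ABPS, define

$$\widehat{\mathcal R}_\alpha(g,S)=\frac1{\alpha|S|}\sum_{i\in S\cap I}\ell(g,Z_i).$$

Consider validation sets $V_1,\dots,V_J$, with complements $T_j$, and write $\operatorname{av}_j$ for $J^{-1}\sum_j$. The CV error of a learning rule $\Psi$ is

$$\mathrm{Err}=\operatorname{av}_j\widehat{\mathcal R}_\alpha(\Psi(T_j),V_j)-\mathcal R_\alpha(\Psi(S_n)).$$

### 2.2 Working assumptions

**Assumption 1 (ERM).** For each $S$, the predictor $\Psi(S)$ minimizes $\widehat{\mathcal R}_\alpha(\cdot,S)$ and is a function of $\hat t$ and $(Z_i)_{i\in S}$. Ties may be broken in any way, symmetric or not.

**Assumption 2 (balance).** All $V_j$ have size $n_V\le n/2$. With $K=n/n_V$, we have $\operatorname{av}_j\mathbf 1\{i\in V_j\}=1/K$ for every $i$.

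This covers K-fold CV, and leave-p-out CV with $K=n/p$.

**Assumption 3 (complexity).** The class $\mathcal F=\{\ell(g,\cdot):g\in\mathcal G\}$ has VC-subgraph dimension at most $v$, where $v\ge1$.

**Assumption 4 (bounded cost).** $0\le\ell\le1$.

We assume that empirical minima are attained and that the usual measurability conditions hold. The letters $C,c$ denote positive universal constants which may change from line to line, and $\asymp$ denotes equality up to such constants. Throughout, $\delta\le1/e$, so that $x\ge1$.

## 3 An upper bound for all balanced schemes

**Theorem 3.1.** *Under Assumptions 1–4, with probability at least $1-\delta$,*

$$|\mathrm{Err}|\le C\sqrt{r(\delta)/k}.$$

*Sketch of the proof.* Conditionally on the threshold, the extreme observations are i.i.d. The main task is to bound the average, over the folds, of the centered validation losses.

We draw $m$ folds at random, where $m$ is a small power of $Kx/v$, and remove them all. The predictors attached to these folds are near-minimizers of the empirical risk on the remaining data. Their convex hull has entropy $O(x)$ at scale $m^{-2}$, with probability $1-e^{-2x}$ (Lemma B.2).

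A convex set with this entropy behaves, up to an $L^2$ error of $1/m$, like a set of dimension $x/\log m$ (Lemma B.3). This replaces $x$ by $x/\log m$ in the hold-out bound. The details are in Appendix B. ∎

**Discussion.** The function $\psi$ is increasing, and $\psi(ay)\le a\psi(y)$ for $a\ge1$. Also,

$$\min\{v/\delta^2,K\}\le C\big(v+\psi(Kx)\big). \tag{3.1}$$

Indeed, if $4x\ge\log(e+Kx/v)$, then $K\le4\psi(Kx)$. Otherwise $v/\delta^2\le v\sqrt{e+Kx/v}$. It follows that

$$c\min\{v/\delta^2,K\}\le r(\delta)\le Cv/\delta^2. \tag{3.2}$$

Up to constants, the first term of the minimum in (1.1) is active when $\delta\ge\sqrt{v/K}$, and the third when $x\ge v\log K$. The new term governs the whole range in between.

For example, let $K\ge 3v$ and $\delta=v/K$. Then $r(\delta)\asymp K$. The bounds of ABPS give $K\min\{v,K/v\}$, and Cornec's bound gives at least $K\log(K/v)$.

**Remark 3.1.** Assumption 3 is used only through the Rademacher inequality (A.1). Consider logistic regression on angles of sup-norm one in $\mathbb R^D$, under the constraint $\|\beta\|_1\le u$. By the contraction principle, its loss divided by $1+u$ satisfies (A.1) with $v=\log(3D)$. Theorem 3.1 therefore applies to the logistic-LASSO example of ABPS with this value of $v$.

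**Remark 3.2.** All proofs also work with $I=S_n$ and $N=k=n$, which is ordinary cross-validation.

## 4 A matching lower bound

**Theorem 4.1.** *There are universal constants $c,\delta_0,k_0>0$ with the following property. Fix $n,\alpha$ with $k\ge k_0$, an integer $v\ge2$, a level $\delta\le\delta_0$, and any scheme satisfying Assumption 2. Then there exist a distribution, a class, a cost and a rule satisfying Assumptions 1, 3 and 4 such that*

$$\mathbb P\Big(|\mathrm{Err}|\ge c\min\{1,\sqrt{r(\delta)/k}\}\Big)\ge\delta.$$

*The covariate is regularly varying and the predictors depend only on its angle. If $\delta\le c\sqrt{v/\min(K,k)}$, the cost can be taken to be the Hamming loss.*

*Sketch of the proof.* Split the sphere into $d$ blocks, and place $2^{v/d}$ independent pure-noise predictors on each block. When the two best predictors of a block are nearly tied, removing a fold tends to select the one that does worse on that fold. This is the mechanism behind the examples of Kearns and Ron and of Nachum et al.

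Using many predictors makes near ties more likely, which yields the dependence on $v$. Simultaneous near ties in $d$ blocks yield the Poisson regime. Interpolating between the two best predictors yields the polynomial regime. The details are in Appendix C. ∎

Combining both theorems with (3.2) proves the conjecture of ABPS, together with the sharp dependence on $v$.

**Corollary 4.1.** *Let $k\ge k_0$, $v\ge2$ and $\delta\le\delta_0$. Suppose that $K\ge k$, as for leave-one-out CV, or that $\delta\ge\sqrt{v/K}$. Then the worst-case $(1-\delta)$-quantile of $|\mathrm{Err}|$ is of order $\min\{1,\delta^{-1}\sqrt{v/k}\}$.*

**Corollary 4.2.** *For $k\ge k_0$, $v\ge2$ and any scheme satisfying Assumption 2,*

$$\sup\mathbb E[\mathrm{Err}^2]\asymp\min\Big\{1,\frac{v+\sqrt{v\min(K,k)}}{k}\Big\}.$$

*The supremum is over all problems satisfying Assumptions 1, 3 and 4. Its order is unchanged if only the Hamming loss is allowed.*

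*Proof.* Put $\kappa=\min(K,k)$. Integrating the quantile function gives

$$\mathbb E[\mathrm{Err}^2]\le\frac Ck\int_0^{1/e}\min\{k,r(\delta)\}\,d\delta.$$

If $\kappa\le e^2v$, the integrand is at most $v+x+\kappa x$, and the integral is $O(v)$.

Otherwise, split the integral at $\delta_1=\sqrt{v/\kappa}$. Above $\delta_1$, use $r(\delta)\le Cv/\delta^2$. Below $\delta_1$, use $\min\{k,\psi(Kx)\}\le2\kappa x/\log(\kappa/v)$. Both parts are $O(\sqrt{v\kappa})$.

For the lower bound, apply Theorem 4.1 with $\delta=\min\{\delta_0,c\sqrt{v/\kappa}\}$. By (3.2), $r(\delta)\ge c(v+\kappa)$ at this level. ∎

Thus the worst-case mean squared error remains of order $v/k$ precisely when $\min(K,k)=O(v)$.

## 5 Fold-dependent thresholds

ABPS ask what happens when each subsample uses its own threshold. Let $I(S)$ consist of the $\lfloor\alpha|S|\rfloor-1$ indices in $S$ with the largest norms. Replace $S\cap I$ by $I(S)$ in $\widehat{\mathcal R}_\alpha(g,S)$, both for training and for validation. Call the resulting error $\mathrm{Err}'$.

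**Theorem 5.1.** *Under Assumptions 1–4 with this modification, if $K\le k$, then with probability at least $1-\delta$,*

$$|\mathrm{Err}'|\le C\sqrt{\frac{v+x+K+\min\{\psi(Kx),Kv\}}{k}}.$$

The proof is in Appendix B.4.

The additional term $K$ is necessary. Take $\alpha\le1/2$ and the single loss $\mathbf 1\{\|X\|>t_\alpha\}$, whose risk is $1$. Each validation term is at most $\min\{1,KB/k\}$, where $B$ is binomial with parameters $(n_V,\alpha)$. Hence

$$\mathbb E|\mathrm{Err}'|\ge \frac Kk\,\mathbb E(k/K-B)_+\ge c\sqrt{K/k}.$$

So the exponential guarantees survive the change of threshold, while the polynomial one does not.

## 6 Discussion

Theorems 3.1 and 4.1 determine the worst-case rate for bounded costs, but we have not optimized the constants. When $\delta$ is much larger than $\sqrt{v/\min(K,k)}$, our lower bound uses a real-valued cost. We do not know the exact quantiles for the Hamming loss in that range. Unbounded costs are not treated.

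## Appendix A. Generic technical tools

We use the following standard facts; see Boucheron et al. (2013) and van der Vaart and Wellner (1996).

**Rademacher averages.** Dudley's entropy integral and the uniform covering bound for VC-subgraph classes give, for all points $z_i$, all weights $w_i$ and independent random signs $\sigma_i$,

$$\mathbb E\sup_{f\in\mathcal F}\Big|\sum_i\sigma_iw_if(z_i)\Big|\le C\sqrt v\,\|w\|_2. \tag{A.1}$$

The bound extends to the convex hull $\mathcal C$ of $\mathcal F$. By symmetrization, it also holds for $\sum_iw_i(f(Z_i)-Pf)$ when the $Z_i$ are i.i.d. with law $P$.

**Bounded differences.** Let $\xi$ be a function of independent variables which changes by at most $a_i$ when the $i$-th variable is modified. Then $\log\mathbb Ee^{\lambda(\xi-\mathbb E\xi)}\le\lambda^2\sum_ia_i^2/8$ for all real $\lambda$.

**Sampling without replacement** (Hoeffding, 1963, Theorem 4). The expectation of a convex function of a sample sum is no larger without replacement than with replacement.

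**Binomial tails.** By Stirling's formula, if $S\sim\mathrm{Bin}(s,1/2)$ and $0\le t\le s/4$, then

$$\mathbb P(S\ge s/2+t)\ge c_*e^{-C_*t^2/s}. \tag{A.2}$$

Call a probability measure $Q$ *admissible* if $Q\le e^x\,\mathbb P$.

**Lemma A.1.** *For admissible $Q$ and $\lambda>0$,*

$$\mathbb E_Q\xi\le\lambda^{-1}\big(x+\log\mathbb Ee^{\lambda\xi}\big).$$

*If $\log\mathbb Ee^{\lambda\xi}\le\lambda^2s^2$ for all real $\lambda$, then $\mathbb E_Q\xi^2\le Cs^2x$. Conversely, if $\mathbb E_Q\xi\le b$ for every admissible $Q$, then $\mathbb P(\xi>b)\le e^{-x}$.*

*Proof.* The first claim is Jensen's inequality. For the second, apply the first to $\xi^2$, using $\mathbb Ee^{\xi^2/(8s^2)}\le\sqrt2$. For the third, argue by contradiction with $Q=\mathbb P(\cdot\mid\xi>b)$. ∎

## Appendix B. Intermediate results and proofs of the upper bounds

Since $|\mathrm{Err}|\le1$, we may assume that $k$ is large. Since $r(\delta/C)\le C'r(\delta)$, it suffices to obtain failure probability $C\delta$.

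### B.1 Reduction to an i.i.d. sample

Let $\mathcal H$ be the σ-field generated by $I$, $\hat t$ and $(Z_i)_{i\notin I}$. Given $\mathcal H$, the variables $(Z_i)_{i\in I}$ are i.i.d., with law $P$ equal to that of $Z$ given $\|X\|>\hat t$. For $A\subset I$, put

$$L_Af=\sum_{i\in A}f(Z_i),\qquad \bar L_Af=L_Af-|A|Pf,\qquad D_A=\sup_{f\in\mathcal F}|\bar L_Af|.$$

By (A.1), $\mathbb E[D_A\mid\mathcal H]\le C\sqrt{v|A|}$.

Let $B_j=V_j\cap I$ and $B_j^c=I\setminus B_j$, so that $\operatorname{av}_j|B_j|=N/K$. Let $f_j$ and $\hat f$ be the loss functions of $\Psi(T_j)$ and $\Psi(S_n)$. Given $\mathcal H$, the function $f_j$ depends only on the observations in $B_j^c$.

With Theorem 5.1 in view, we only require that $f_j$ minimize $L_{B_j^c}$ within an $\mathcal H$-measurable tolerance $\epsilon_j\ge0$. Write $\bar\epsilon=\operatorname{av}_j\epsilon_j$. For Theorem 3.1, $\bar\epsilon=0$. Define

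$$\mathrm{CV}=K\operatorname{av}_jL_{B_j}f_j,\qquad \Xi=K\operatorname{av}_j\bar L_{B_j}f_j.$$

The CV estimate of Section 2 equals $\mathrm{CV}/k$.

If $f^*$ minimizes $L_I$, then $L_If_j\ge L_If^*$. Averaging over $j$ and using Assumption 2 gives

$$\mathrm{CV}-L_If^*\ge K\operatorname{av}_j\big(L_{B_j^c}f^*-L_{B_j^c}f_j\big)\ge-K\bar\epsilon. \tag{B.1}$$

This inequality, and the Markov argument below, follow Kearns and Ron (1999) and ABPS.

**Lemma B.1.** *With probability at least $1-C\delta$,*

$$\big|\mathrm{CV}/k-\mathcal R_\alpha(\Psi(S_n))\big|\le\frac{\Xi_++4K\bar\epsilon}{N}+C\sqrt{\frac{v+x}k}.$$

*If $\bar\epsilon=0$, the left side is also at most $C\delta^{-1}\sqrt{v/k}$ with probability at least $1-C\delta$.*

*Proof.* First, $|\mathrm{CV}/k-\mathrm{CV}/N|\le2/k$.

Next, the probability $U$ of the region $\{\|X\|>\hat t\}$ is distributed as the $\lfloor k\rfloor$-th smallest of $n$ uniform variables. The total variation distance between $P$ and the law defining $\mathcal R_\alpha$ is $|U-\alpha|/\max(U,\alpha)$. By Chernoff's binomial bounds, it is at most $C\sqrt{x/k}$ with probability $1-2\delta$. It remains to bound $\mathrm{CV}-NP\hat f$.

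By (B.1), $\mathrm{CV}-NP\hat f\ge-D_I-K\bar\epsilon$.

In the other direction, $Pf_j-P\hat f\le(2D_{B_j^c}+\epsilon_j)/|B_j^c|$. We use this when $|B_j|\le3N/4$, and the bound $1$ otherwise. This gives

$$\mathrm{CV}-NP\hat f\le\Xi+G+4K\bar\epsilon+N\zeta, \tag{B.2}$$

where

$$G=\frac{8K}N\operatorname{av}_j|B_j|D_{B_j^c},\qquad \zeta=\frac KN\operatorname{av}_j|B_j|\mathbf 1\{|B_j|>3N/4\}\le1.$$

Given $\mathcal H$, the variable $G+D_I$ has mean at most $C\sqrt{Nv}$ and differences at most $9$. It is therefore at most $C\sqrt{N(v+x)}$ with probability $1-\delta$.

The set $I$ is a uniform $N$-subset of $S_n$. Hence $\mathbb E\zeta=\mathbb P(|B_1|>3N/4\mid i\in I)$ for $i\in V_1$. Since $n_V\le n/2$, Hoeffding's inequality gives $\mathbb E\zeta\le Ce^{-N/8}$. Consequently $\zeta\le4\sqrt{x/N}$ with probability $1-C\delta$: use Markov's inequality if $x\le N/16$, and $\zeta\le1$ otherwise. This proves the first claim.

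If $\bar\epsilon=0$, then $0\le\mathrm{CV}-L_I\hat f\le\Xi+G+N\zeta+D_I$. Since $\mathbb E\Xi=0$, the right side has mean at most $C\sqrt{Nv}$. Markov's inequality and the bound on $D_I$ give the second claim. ∎

Until the end of Section B.3, probabilities and expectations are conditional on $\mathcal H$.

### B.2 Entropy of near-minimizers

Write $\|f\|_P=\mathrm{Var}_P(f)^{1/2}$. Let $\Pi(\mathcal D,\rho)$ be the largest size of a subset of $\mathcal D$ whose pairwise $\|\cdot\|_P$-distances exceed $\rho$. For a sample $R$ of size $s$ from $P$, define the convex set

$$\mathcal C_\eta(R)=\Big\{f\in\mathcal C:L_Rf\le\inf_{\mathcal C}L_R+\eta\Big\}.$$

Caponnetto and Rakhlin (2006) showed that sets of near-minimizers have small diameter with probability tending to one. We need an entropy bound with an exponential tail instead. Our proof uses a Shtarkov sum; for its links with Rademacher complexity and entropy, see Grünwald and Mehta (2019) and Mourtada (2023).

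**Lemma B.2.** *There is a universal $c_0>0$ with the following property. Let $H\ge1$, $0<\rho\le1$ and $\sigma=\sqrt{(v+H)/s}$. If $\sigma\le c_0\rho^2$ and $\eta\sigma\le c_0H\rho^2$, then*

$$\mathbb P\big(\Pi(\mathcal C_\eta(R),\rho)\ge e^{4H}\big)\le e^{-H}.$$

*Proof.* Set $\theta=\sigma/(c_0\rho^2)\le1$ and $q=\lceil110H/(\theta\rho)^2\rceil$. Then $\theta\eta\le H$ and $q\theta\le111c_0H/\sigma$.

Let $\Lambda(f)=\log Pe^{-\theta f}$. Draw an independent sample $W$ of size $q$ from $P$, and put

$$\mathcal S(R)=\mathbb E_W\sup_{f\in\mathcal C_\eta(R)}e^{-\theta L_Wf-q\Lambda(f)}.$$

*Upper bound on $\mathbb E\mathcal S$.* Let $O$ be the unordered pooled sample $R\cup W$, and let $P_O$ be its empirical measure. For $f\in\mathcal C_\eta(R)$, we have $-L_Wf\le\eta+\inf_{\mathcal C}L_R-L_Of$. Therefore

$$\mathbb E\mathcal S\le e^{\theta\eta}\,\mathbb E\Big[\mathbb E\big[e^{\theta\inf_{\mathcal C}L_R}\mid O\big]\,\sup_{f\in\mathcal C}e^{-\theta L_Of-q\Lambda(f)}\Big].$$

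Given $O$, the sample $W$ is drawn from $O$ without replacement. Thus, for every $f\in\mathcal C$,

$$\mathbb E\big[e^{\theta\inf_{\mathcal C}L_R}\mid O\big]\le e^{\theta L_Of}\,\mathbb E\big[e^{-\theta L_Wf}\mid O\big]\le e^{\theta L_Of}\big(P_Oe^{-\theta f}\big)^q.$$

Put $\Delta=\sup_{f\in\mathcal C}|(P_O-P)e^{-\theta f}|$. Since $Pe^{-\theta f}\ge1/e$, we obtain

$$\mathbb E\mathcal S\le e^{H}\,\mathbb E\sup_{f\in\mathcal C}\Big(\frac{P_Oe^{-\theta f}}{Pe^{-\theta f}}\Big)^q\le e^H\,\mathbb Ee^{3q\Delta}.$$

By symmetrization, contraction and (A.1), $\mathbb E\Delta\le C\theta\sqrt{v/s}$. The variable $\Delta$ has differences at most $\theta/(s+q)$. Hence

$$\log\mathbb Ee^{3q\Delta}\le C\big(q\theta\sqrt{v/s}+q^2\theta^2/s\big)\le C(c_0+c_0^2)H.$$

For $c_0$ small, it follows that $\mathbb E\mathcal S\le e^{2H}$.

*Lower bound on $\mathcal S$.* The function $\phi_f=e^{-\theta f-\Lambda(f)}$ is a probability density with respect to $P$, and $\phi_f\ge1/e$.

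Suppose that $\|f-f'\|_P>\rho$. The second derivative of $t\mapsto\Lambda((1-t)f+tf')$ is $\theta^2$ times the variance of $f-f'$ under one of these densities. It is thus at least $\theta^2\rho^2/e$. Therefore

$$P\sqrt{\phi_f\phi_{f'}}=\exp\Big(\Lambda\big(\tfrac{f+f'}2\big)-\tfrac{\Lambda(f)+\Lambda(f')}2\Big)\le e^{-\theta^2\rho^2/22}.$$

For the $q$-fold product densities, this affinity is at most $e^{-5H}$.

Suppose now that $\mathcal C_\eta(R)$ contains $M=\lceil e^{4H}\rceil\le e^{5H}$ separated functions. For nonnegative numbers, $\max_ia_i\ge\sum_ia_i-\sum_{i<j}\sqrt{a_ia_j}$. Applying this to the product densities gives

$$\mathcal S\ge M-\binom M2e^{-5H}\ge M/2.$$

By Markov's inequality, this has probability at most $2e^{-2H}\le e^{-H}$. ∎

The next lemma uses subtractive dithering, in the spirit of Ruzsa's covering argument from additive combinatorics.

**Lemma B.3.** *Let $\mathcal D$ be a nonempty convex class of $[0,1]$-valued functions. Suppose that $\Pi(\mathcal D,m^{-2})\le e^H$, where $m\ge16$. Then there is a map $f\mapsto f^\circ$ from $\mathcal D$ to $[-1,2]$-valued functions such that $\|f-f^\circ\|_P\le1/m$ and, for every sample $B$ from $P$,*

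$$\mathbb E\sup_{f\in\mathcal D}\bar L_Bf^\circ\le C\sqrt{|B|H/\log m}.$$

*Proof.* Let $i_0=\lfloor\log_4m\rfloor$ and $d=H/i_0$. By telescoping, one of the scales $\tau=4^im^{-2}$, $1\le i\le i_0$, satisfies

$$\Pi(\mathcal D,\tau/4)\le e^d\,\Pi(\mathcal D,\tau).$$

Note that $\tau\le1/m$. Choose separated subsets $\mathcal U$ and $\mathcal Y$ of $\mathcal D$, of maximal size, at scales $\tau$ and $\tau/4$ respectively. Then $|\mathcal Y|\le e^d|\mathcal U|$.

For $f\in\mathcal D$ and $u\in\mathcal U$, convexity and maximality provide $y(f,u)\in\mathcal Y$ within distance $\tau/4$ of $(f+u)/2$. For fixed $f$, the map $u\mapsto y(f,u)$ is injective, because equal images would force $\|u-u'\|_P\le\tau$. Set

$$f^\circ=\frac1{|\mathcal U|}\sum_{u\in\mathcal U}\big(2y(f,u)-u\big).$$

Then $\|f-f^\circ\|_P\le\tau/2$. By Jensen's inequality and injectivity, for all $\lambda>0$ and all $f\in\mathcal D$,

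$$\frac1{|\mathcal U|}\sum_u\bar L_By(f,u)\le\frac1\lambda\log\Big(\frac1{|\mathcal U|}\sum_{y\in\mathcal Y}e^{\lambda\bar L_By}\Big).$$

The right side does not depend on $f$, and its mean is at most $d/\lambda+\lambda|B|/8$. Each $\bar L_Bu$ has mean zero. Optimizing over $\lambda$ gives the bound $\sqrt{2d|B|}$. ∎

The last lemma of this subsection allows for arbitrary tie-breaking.

**Lemma B.4.** *Let $A_1,\dots,A_J\subset I$ be fixed sets with $\operatorname{av}_j\mathbf 1\{i\in A_j\}\le1/K$ for all $i$. Put $\Gamma=\sup_{f\in\mathcal F}\operatorname{av}_j|\bar L_{A_j}f|$. Then, for admissible $Q$,*

$$\mathbb E_Q\Gamma\le\frac CK\sqrt{N(v+x+K)}.$$

*Proof.* Draw $s=\lceil K\rceil$ independent uniform indices $\mathbf j=(j_1,\dots,j_s)$, and let $\nu_i=\#\{a:i\in A_{j_a}\}$. Then $\mathbb E\|\nu\|_2^2\le N(s/K+s^2/K^2)\le4N$. Moreover,

$$\Gamma\le\frac1s\,\mathbb E_{\mathbf j}\max_{\sigma\in\{\pm1\}^s}\sup_f\sum_a\sigma_a\bar L_{A_{j_a}}f.$$

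For fixed $\mathbf j$ and $\sigma$, the supremum has mean at most $C\sqrt v\|\nu\|_2$ by (A.1), and it has differences at most $\nu_i$. The maximum over the $2^s$ sign vectors thus has mean at most $C(\sqrt v+\sqrt s)\|\nu\|_2$. This gives $\mathbb E\Gamma\le C\sqrt{N(v+K)}/K$.

Finally, $\Gamma$ has differences at most $1/K$, and Lemma A.1 concludes. ∎

### B.3 The Poisson regime

**Proposition B.5.** *Let $m$ be an integer larger than a suitable universal constant $m_0$. Suppose that*

$$\log m\le x,\qquad m^{13}(v+x)\le\min(N,Kx),\qquad \bar\epsilon\le m\sqrt{Nx/K}.$$

*Then, with probability at least $1-e^{-x}$,*

$$\Xi\le C\Big(\sqrt{\frac{NKx}{\log m}}+\frac{Kx}{\log m}\Big).$$

*Proof.* Fix an admissible $Q$. By Lemma A.1, it suffices to bound $\mathbb E_Q\Xi$.

Draw independent uniform indices $\mathbf j=(j_1,\dots,j_m)$, independently of the data, and include them in $Q$ and $\mathbb E_Q$. Write $B_{(a)}=B_{j_a}$, $f_{(a)}=f_{j_a}$ and $p=N/K$. Then

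$$\mathbb E_Q\Xi=\mathbb E_Q\frac Km\sum_{a=1}^m\bar L_{B_{(a)}}f_{(a)}.$$

Let $R=I\setminus\bigcup_aB_{(a)}$, and let $f_R\in\mathcal F$ be a minimizer of $L_R$ that depends only on the observations in $R$. The hypotheses imply $K\ge m^{13}$. By Markov's inequality, $Q(|R|<N/2)\le2m/K\le1/m$.

*Step 1: the fold predictors are near-minimizers on $R$.* Put $A=B_{(1)}^c\setminus R$, so that $\mathbb E|A|\le mp$. Since $f_{(1)}$ nearly minimizes $L_R+L_A$,

$$L_Rf_{(1)}-L_Rf_R\le\epsilon_{j_1}+|\bar L_Af_R|+|\bar L_Af_{(1)}|+|A|\,(Pf_R-Pf_{(1)})_+.$$

We bound the $Q$-expectation of each term on the event $\{|R|\ge N/2\}$.

- The first term contributes at most $\bar\epsilon\le m\sqrt{px}$.
- Given $\mathbf j$, the function $f_R$ is independent under $\mathbb P$ of the observations in $A$. By Lemma A.1, the second term contributes at most $C\sqrt{mpx}$.
- The set $A$ is the disjoint union of the sets $B_{(a)}\setminus\bigcup_{b<a}B_{(b)}$, for $a\ge2$. Condition on $j_1,\dots,j_{a-1}$ and apply Lemma B.4 to the family indexed by $j_a$. Since $v+x+K\le2Kx$, the third term contributes at most $Cm\sqrt{px}$.
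- We have $Pf_R-Pf_{(1)}\le2D_R/|R|$. The last term thus contributes at most $Cmp\sqrt{(v+x)/N}\le Cm\sqrt{px}$.

Set $\eta=m^2\sqrt{px}$. Markov's inequality and symmetry in $a$ give

$$Q\big(f_{(a)}\notin\mathcal C_\eta(R)\big)\le C/m.$$

*Step 2: the near-minimizers have small entropy.* Given $\mathbf j$ with $|R|\ge N/2$, apply Lemma B.2 with $H=2x$ and $\rho=m^{-2}$. Its hypotheses hold for $m\ge m_0$, because

$$\sigma\le2\sqrt{(v+x)/N}\le2m^{-13/2},\qquad \eta\sigma\le2m^2\sqrt{x(v+x)/K}\le2xm^{-9/2}.$$

The failure event has $Q$-probability at most $e^xe^{-2x}\le1/m$.

Define $\mathcal D=\mathcal C_\eta(R)$ if $\Pi(\mathcal C_\eta(R),m^{-2})\le e^{8x}$, and $\mathcal D=\{f_R\}$ otherwise. In both cases $\mathcal D$ is convex, contains $f_R$, and satisfies the hypothesis of Lemma B.3 with $H=8x$. Moreover,

$$Q(f_{(a)}\notin\mathcal D)\le C/m.$$

*Step 3: decomposition.* Let $h_a=f_{(a)}$ if $f_{(a)}\in\mathcal D$, and $h_a=f_R$ otherwise. Using the map of Lemma B.3, write

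$$f_{(a)}=(f_{(a)}-h_a)+(h_a-h_a^\circ)+h_a^\circ.$$

Given $\mathbf j$, the class $\mathcal D$ and the map depend only on the observations in $R$. Hence all three functions depend only on observations outside $B_{(a)}$.

The first function vanishes unless $f_{(a)}\notin\mathcal D$. By Cauchy–Schwarz and Lemma A.1,

$$\mathbb E_Q\big|\bar L_{B_{(a)}}(f_{(a)}-h_a)\big|\le C\sqrt{px/m}.$$

The second function has variance at most $m^{-2}$ and differs from its mean by at most $4$. For $0<\lambda\le\frac14\log m$, we therefore have

$$\log\mathbb E\big[e^{\lambda\bar L_{B_{(a)}}(h_a-h_a^\circ)}\mid\mathbf j\big]\le|B_{(a)}|\lambda^2e^{4\lambda}m^{-2}\le|B_{(a)}|\lambda^2/m.$$

Lemma A.1 with $\lambda=\min\{\sqrt{xm/p},\frac14\log m\}$ yields

$$\mathbb E_Q\bar L_{B_{(a)}}(h_a-h_a^\circ)\le x/\lambda+p\lambda/m\le2\sqrt{px/m}+4x/\log m.$$

The total contribution of the third functions is at most

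$$T=\frac Km\sum_a\sup_{f\in\mathcal D}\bar L_{B_{(a)}}f^\circ.$$

Condition on $\mathbf j$ and on the observations in $R$. By Lemma B.3, the mean of $T$ under $\mathbb P$ is at most $\frac{CK}m\sum_a\sqrt{|B_{(a)}|x/\log m}$.

The differences of $T$ are at most $3K\nu_i/m$, where $\nu_i=\#\{a:i\in B_{(a)}\}$. Since $m\le K$, we have $\mathbb E\|\nu\|_2^2\le2Nm/K$. Lemma A.1 and Jensen's inequality give

$$\mathbb E_QT\le C\sqrt{NKx/\log m}+C\sqrt{NKx/m}.$$

Multiplying the first two bounds by $K$ and adding the third completes the proof. ∎

**Corollary B.6.** *If $\bar\epsilon\le C\sqrt{Nx/K}$, then with probability at least $1-\delta$,*

$$\Xi\le C'\sqrt{N\big(x+\min\{Kv,\ K+\psi(Kx)\}\big)}.$$

*Proof.* Let $\gamma=\min\{x,\log(e+Kx/v)\}$ and $\mu=Kx/\gamma=\max\{K,\psi(Kx)\}$.

We have $\Xi\le K\operatorname{av}_jD_{B_j}$. The right side has mean at most $C\sqrt{NKv}$ and differences at most $1$. This settles the case $\mu\ge Kv$. The case $\mu\ge N$ is trivial, because $\Xi\le N$.

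Suppose that $\mu<\min(Kv,N)$. We show that $\Xi\le C\sqrt{N\mu}$ with probability $1-\delta$.

If $\gamma$ is at most a constant $\gamma_0$, we use the hold-out bound, as in Cornec (2010). By Lemma A.1, $\mathbb E_Q\Xi\le CK\operatorname{av}_j\sqrt{x|B_j|}\le C\sqrt{NKx}$, which suffices.

If $\gamma>\gamma_0$, note that $x<\gamma v$ and $Kx/v\ge e^\gamma-e$. For $\gamma_0$ large,

$$\frac{v+x}{\min(N,Kx)}\le\frac{v+x}\mu\le\frac{\gamma(1+\gamma)}{e^\gamma-e}\le e^{-\gamma/2}.$$

Proposition B.5 therefore applies with $m=\lfloor e^{\gamma/26}\rfloor$. It gives $\Xi\le C(\sqrt{N\mu}+\mu)\le C\sqrt{N\mu}$. ∎

### B.4 Proofs of Theorems 3.1 and 5.1

*Proof of Theorem 3.1.* Lemma B.1 and Corollary B.6 show that, with probability $1-C\delta$,

$$k\,\mathrm{Err}^2\le C\big(v+x+\min\{v/\delta^2,\ K+\psi(Kx),\ Kv\}\big).$$

By (3.1), the right side is at most $Cr(\delta)$. ∎

*Proof of Theorem 5.1.* For any $S$, the sets $I(S)$ and $S\cap I$ are nested, since each consists of the largest observations of $S$. For $S=V_j$ and for $S=T_j$, their sizes differ by at most

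$$\epsilon_j=\big||B_j|-N/K\big|+2.$$

Thus $f_j$ minimizes $L_{B_j^c}$ within $\epsilon_j$, and the modified estimate differs from $\mathrm{CV}/k$ by at most $K\bar\epsilon/k$. The rule trained on $S_n$ is still an exact minimizer of $L_I$.

The variable $K\bar\epsilon$ is a function of the uniform random subset $I$. Its mean is at most $\sqrt{NK}+2K$. By Assumption 2, exchanging one element of $I$ changes it by at most $2$. Reveal the elements of $I$ one at a time and apply Azuma's inequality. Since $K\le k$, this gives $K\bar\epsilon\le C\sqrt{N(K+x)}$ with probability $1-\delta$.

On this $\mathcal H$-measurable event, Corollary B.6 applies. The first part of Lemma B.1 then concludes. ∎

## Appendix C. Intermediate results and proof of the lower bound

In all examples, $Y=1$ and $X=\varrho\vartheta$. Here $\varrho$ is a Pareto variable, and $\vartheta$ is independent of $\varrho$ and takes finitely many values on the unit circle. We identify these values with any convenient finite set.

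A function $f$ of $\vartheta$ with values in $[0,1]$ is the loss of the predictor $g=1-2f$ for the cost $|g-Y|/2$. This cost is the Hamming loss when $f$ is binary. We use an ERM rule that ignores the observations outside $I$.

In this setting $\mathcal R_\alpha(g)=Pf$, so that

$$\big|\mathrm{Err}-(\mathrm{CV}/N-P\hat f)\big|\le2/k. \tag{C.1}$$

### C.1 Three lemmas

**Lemma C.1.** *Let $M\ge2$ and $s\ge C\log M$, with $C$ large. Let $S\sim\mathrm{Bin}(s,1/2)$ and $\bar F(u)=\mathbb P(S\ge u)$. There is an integer $u$ such that $h=2u/s-1$ satisfies*

$$h\le\tfrac12,\qquad h\asymp\sqrt{(\log M)/s},\qquad c\le M\bar F(u)\le\tfrac18.$$

*Moreover,*

$$\mathbb P(S\le u+1/h\mid S\ge u)\ge1-1/e,\qquad \mathbb E\big[e^{h(S-u)/2}\mid S\ge u\big]\le3.$$

*Proof.* Let $u$ be the largest integer with $\bar F(u)\ge\min(c_*,1/40)/M$. Inequality (A.2) and Hoeffding's inequality give $u-s/2\asymp\sqrt{s\log M}$. Hence $h\le1/2$ for $C$ large.

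The ratio $\mathbb P(S=i+1)/\mathbb P(S=i)$ equals $(s-i)/(i+1)$. At $i=u$ it is at least $1/4$, so $\bar F(u)\le5\bar F(u+1)\le1/(8M)$.

For $i\ge u$ the ratio is at most $1-h$. Given $S\ge u$, the overshoot $S-u$ is therefore dominated by a geometric variable with tail $(1-h)^i$. This gives both conditional bounds, the second because $h/(1-e^{-h/2})\le3$. ∎

**Lemma C.2.** *For $k\ge k_0$, there is a problem with the Hamming loss such that*

$$\mathbb P\big(|\mathrm{Err}|\ge c\min\{1,\sqrt{v/k}\}\big)\ge c.$$

*Proof.* Take $M=2^{\min(v,\lfloor cN\rfloor)}$, and let $u,h$ be given by Lemma C.1 with $s=N$. Let $\vartheta=(\xi_1,\dots,\xi_M)$ have independent Bernoulli coordinates, and let $\mathcal F=\{1-\xi_l:l\le M\}$. Its dimension is at most $\log_2M\le v$. Put $S_l=L_I\xi_l$.

We choose the distribution at random. Independently for each $l$, the mean of $\xi_l$ is $1/2+a$ with probability $\pi$, and $1/2$ otherwise. Here $a\asymp h$ is defined by $\log\frac{1+2a}{1-2a}=h/2$.

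Let $\phi_1$ and $\phi_0$ be the corresponding mass functions of $S_l$. Choose $\pi$ so that $\pi\phi_1(u)=(1-\pi)\phi_0(u)$. Since $1/2+a\le u/N$, we have $\phi_1(u)\ge\phi_0(u)$, and so $\pi\le1/2$.

The $S_l$ are then i.i.d. with mass function $(1-\pi)\phi_0(i)(1+e^{h(i-u)/2})$. By Lemma C.1,

$$\mathbb P(S_l\ge u)\le\frac1{2M},\qquad \mathbb P(u\le S_l\le u+1/h)\ge\frac cM.$$

So, with probability at least $c$, exactly one $S_l$ reaches $u$, and it is at most $u+1/h$.

On this event, ERM selects $l$. The posterior odds of its two possible risks, given the extreme observations, lie in $[1,\sqrt e]$. Any estimate based on these observations therefore errs by at least $a/2$ with conditional probability at least $1/3$.

The resulting bound holds on average over the random distribution, hence for at least one of its values. ∎

**Lemma C.3.** *Let $p>0$ and $\omega=\max(1,\sqrt p)$. Let $y\in[-2,2]^n$ be supported on at most $3Kp/2$ coordinates, with $\sum_i y_i=0$ and $\sum_i y_i^2\ge Kp/16$. Let $\Delta$ be the sum of $y$ over a uniform random set of size $n/K\le n/2$. Then, for a universal $c_2\in(0,1]$,*

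$$\mathbb P(\Delta\ge c_2\omega)\ge cp/\omega^2.$$

*Proof.* We have $\mathbb E\Delta=0$ and

$$\mathbb E\Delta^2=\frac{n_V(n-n_V)}{n(n-1)}\sum_iy_i^2\asymp p.$$

Comparison with sampling with replacement gives $\mathbb E\Delta^4\le C(p+p^2)\le Cp\omega^2$. By Hölder's inequality,

$$2\,\mathbb E\Delta_+=\mathbb E|\Delta|\ge(\mathbb E\Delta^2)^{3/2}(\mathbb E\Delta^4)^{-1/2}\ge cp/\omega.$$

Also $\mathbb P(\Delta\ne0)\le\min(1,3p/2)\le3p/(2\omega^2)$. For $c_2$ small, it follows that $\mathbb E[\Delta\mathbf 1\{\Delta\ge c_2\omega\}]\ge cp/\omega$. The Cauchy–Schwarz inequality concludes. ∎

### C.2 Near ties

**Proposition C.4.** *There are universal constants $C_1\ge1\ge c_1>0$ with the following property. Let $v\ge2$, $d\in\{1,\dots,v\}$ and $C_1v\le\kappa\le\min(Kd,N)$. Suppose that either (a) $\kappa=\min(Kd,N)$, or (b) $d=1$. Then there is a problem, with the Hamming loss in case (a), such that*

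$$\mathbb P\big(\mathrm{CV}-L_I\hat f\ge c\sqrt{N\kappa}\big)\ge(c_1v/\kappa)^{d/2}.$$

*Proof.* Put

$$p=\frac N{Kd},\qquad \omega=\max(1,\sqrt p),\qquad \beta=\sqrt{N/\kappa},\qquad w=c_2\beta/2.$$

Then $\beta\ge\omega$, with equality in case (a). Let $\vartheta=(b,\xi)$ be uniform on $\{1,\dots,d\}\times\{0,1\}^M$. We call $b$ the block of the observation.

*Step 1: the classes.* In case (a), take $M=2^{\lfloor v/d\rfloor}$. The class $\mathcal F$ consists of the functions $(b,\xi)\mapsto1-\xi_{l_b}$, for all choices of $l_1,\dots,l_d$. It has $M^d\le2^v$ elements, hence dimension at most $v$.

In case (b), $\mathcal F$ consists of the $[0,1]$-valued functions

$$f_{l,l',t}=\frac12\Big[1-t\xi_l-(1-t)\xi_{l'}+\frac\beta N\big(t^2+(1-t)^2\big)\Big],\qquad l\ne l',\ t\in[0,1].$$

For each unordered pair $\{l,l'\}$, these functions lie in an affine space of dimension two. By Sauer's lemma, a shattered set of size $D$ satisfies $2^D\le\binom M2\big(1+D+\binom D2\big)$. Thus $D\le2$ when $M=2$, and $D\le C\log M$ in general. Taking $M=2^{\lceil cv\rceil}$ with $c$ small gives dimension at most $v$.

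In both cases, $\log M\asymp v/d$.

*Step 2: the probability of near ties.* Let $I_b$ be the set of extreme observations in block $b$, and let $N_b=|I_b|$. Call $b$ *good* if $Kp/2\le N_b\le3Kp/2$.

Since $Kp=N/d\ge C_1v/d$, Chebyshev's inequality shows that each block is good with probability at least $3/4$. So at least $d/2$ blocks are good with probability at least $1/2$. Condition on such an allocation of the observations to blocks.

In a good block, the scores $S_l=L_{I_b}\xi_l$ are independent $\mathrm{Bin}(N_b,1/2)$ variables. Lemma C.1 applies when $C_1$ is large, and $wh\asymp\sqrt{v/\kappa}$.

Let $l,l'$ index the largest and second largest scores, with ties resolved by smallest index, and put $g_b=S_l-S_{l'}$. With probability at least $c$, exactly two scores reach $u$. Given this, they are independent, and each lies in $[u,u+1/h]$ with probability at least $1-1/e$.

Cover the integers of this interval by at most $1+2/(wh)$ groups of $\lfloor w\rfloor+1$ consecutive integers. By Cauchy–Schwarz, the two scores fall in the same group with probability at least $cwh$. Hence $\mathbb P(g_b\le w)\ge cwh$.

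The probability that some pair of coordinates disagrees on fewer than $N_b/4$ points of $I_b$ is at most $M^2e^{-N_b/8}\le e^{-N_b/16}$. For $C_1$ large, this is negligible compared with $wh\ge c/\sqrt{N_b}$.

The blocks are conditionally independent. Thus, with overall probability at least $(cv/\kappa)^{d/2}$, the following event $E$ occurs:

- at least $d/2$ blocks are good;
- in every good block, $g_b\le w$, and $\xi_l,\xi_{l'}$ disagree on at least $N_b/4$ points.

*Step 3: fluctuations of the folds.* The event $E$ depends only on the sample sorted by norm. Given this sorted sample, the observations occupy the $n$ positions in uniformly random order. On $E$, define for each good block

$$y_i=\big(\xi_{il}-\xi_{il'}-g_b/N_b\big)\mathbf 1\{i\in I_b\},\qquad \Delta_{j,b}=\sum_{i\in V_j}y_i.$$

Then $\sum_iy_i=0$. Since $g_b^2\le\beta^2\le N_b$, we also have

$$\sum_iy_i^2\ge N_b/4-g_b^2/N_b\ge N_b/8.$$

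Put $F=\operatorname{av}_j\sum_{b\text{ good}}\mathbf 1\{\Delta_{j,b}\ge c_2\omega\}$. By Lemma C.3, its conditional mean is at least $cdp/\omega^2$.

On the other hand, Assumption 2 gives $\operatorname{av}_j\mathbf 1\{V_j\cap I_b\ne\emptyset\}\le\min(1,N_b/K)$. So $F\le3dp/(2\omega^2)$ always. It follows that $F\ge cdp/\omega^2$ with conditional probability at least $c$.

*Step 4: the effect on the CV estimate.* We exhibit a minimizer $f^*$ of $L_I$ such that each pair $(j,b)$ counted in $F$ allows $L_{B_j^c}$ to be lowered from $L_{B_j^c}f^*$ by at least $c\omega^2/\beta$.

In case (a), let $f^*$ use the best coordinate in each block. Switching from $l$ to $l'$ in block $b$ lowers $L_{B_j^c}$ by

$$\Delta_{j,b}-g_b\,|I_b\setminus V_j|/N_b\ge c_2\omega-w=c_2\omega/2.$$

These gains add over the blocks, and $\omega=\omega^2/\beta$.

In case (b), let $f^*=f_{l,l',t^*}$ with $t^*=\frac12+\frac{g_1}{4\beta}\in[\frac12,\frac34]$. This minimizes $L_I$, and $2\partial_tf_{l,l',t}(Z_i)=-y_i$ at $t=t^*$ for $i\in I$. Decreasing $t^*$ by $\tau=c_2\omega/(4\beta)\le1/4$ lowers $2L_{B_j^c}$ by at least

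$$\tau\Delta_{j,1}-2\beta\tau^2\ge c_2^2\omega^2/(8\beta).$$

In both cases, $f_j$ minimizes $L_{B_j^c}$, and $L_If^*=L_I\hat f$. Inequality (B.1) now gives

$$\mathrm{CV}-L_I\hat f\ge cKF\omega^2/\beta\ge cKdp/\beta=c\sqrt{N\kappa}.\qquad∎$$

### C.3 Proof of Theorem 4.1

Let $\mu=\min\{N,\,v/\delta^2,\,\psi(Kx),\,Kv\}$ and $\varepsilon=c_1/4$. Let $A$ be a large universal constant.

*Case 1: $\mu\le A(v+x)$.* Here $\min\{k,r(\delta)\}\le C\min\{k,v+x\}$.

If $v\ge x$, Lemma C.2 gives the claim for $\delta_0$ small.

If $v<x$, take a class consisting of a single Bernoulli$(1/2)$ loss, so that $\mathrm{CV}\sim\mathrm{Bin}(N,1/2)$. By (A.2), $\mathrm{CV}-N/2\ge c\sqrt{N\min(x,N)}$ with probability at least $e^{-x}$, provided $c$ and $\delta_0$ are small. We conclude by (C.1).

Both examples use the Hamming loss.

*Case 2: $\mu>A(v+x)$.* Here $\min\{k,r(\delta)\}\le C\mu$. We choose $d$ and $\kappa\ge\varepsilon\mu/2$ so that the probability in Proposition C.4 is at least $2\delta$. The condition $\kappa\ge C_1v$ holds for $A$ large.

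- Suppose that $\varepsilon\mu>K$. Take $d=\lfloor\varepsilon\mu/K\rfloor\le v$ and $\kappa=Kd\le N$, which is case (a). Since $\mu\le\psi(Kx)$,
$$\frac d2\log\frac\kappa{c_1v}\le\frac{\varepsilon x}{2\log(e+Kx/v)}\,\log\frac{Kx}{v}\le\frac x2.$$
The probability is therefore at least $\sqrt\delta\ge2\delta$.

- Suppose that $\varepsilon\mu\le K$. Take $d=1$ and $\kappa=\varepsilon\mu$, which is case (b). Since $\mu\le v/\delta^2$, the probability is at least $\delta\sqrt{c_1/\varepsilon}=2\delta$.

- Suppose that $\varepsilon\mu\le K$ and, in addition, $\delta\le\frac12\sqrt{c_1v/\min(K,k)}$. We may then take $d=1$ and $\kappa=\min(K,N)$ instead. This is case (a), so the Hamming loss suffices, and the probability is again at least $2\delta$.

Finally, $D_I\le C\sqrt{N(v+x)}$ with probability at least $1-\delta$. Hence, with probability at least $\delta$,

$$\mathrm{CV}-NP\hat f\ge c\sqrt{N\mu}-C\sqrt{N(v+x)}\ge\frac c2\sqrt{N\mu},$$

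provided $A$ is large enough. Together with (C.1), this proves the theorem. ∎
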